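\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title[Hilbert's fifth problem for o-minimal groups]{Analytic charts and Hilbert's fifth problem for o-minimal groups}
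\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a group definable in an o-minimal expansion of the real field. Then $G$ is a Lie group, and we ask whether it has a finite analytic atlas which is definable. We prove that this holds for all definable groups with a given Lie algebra if and only if that Lie algebra is perfect or centreless. In particular, Hilbert's fifth problem has a negative answer in the definable category: there are definable smooth copies of the circle and of the plane without a single definable analytic chart. For structures with exponentially bounded Pfaffian closure we determine all the connected Lie groups having such a copy. We also prove that a connected definable group has a finite definable analytic atlas if and only if its Cartan subgroups do.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group definable in an o-minimal expansion $\cM$ of the real field. By a theorem of Pillay \cite{Pi}, $G$ is a locally Euclidean topological group, so it is a real analytic Lie group in exactly one way. We call $G$ \emph{definably analytic} if this analytic structure has a finite atlas definable in $\cM$. Hilbert's fifth problem asked whether a continuous group law becomes analytic after a change of coordinates. Its definable form asks whether every definable group is definably analytic.

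Several weaker statements are known. Pillay's construction gives a definable $C^p$ atlas for each finite $p$ (see \cite{PPS}). It gives an analytic one if $\cM$ has analytic cell decomposition, but this hypothesis can fail \cite{RSW}. In general, Conversano, Onshuus and Post \cite{COP} show that $G$ is Lie isomorphic to a group definable in $\R_{\exp}$. Onshuus \cite{On}, in the work closest to ours, shows that $G$ has an analytic structure definable in the Pfaffian closure of $\cM$. Both results go outside $\cM$; the natural analytic coordinates of a Lie group are found by integration, which does not preserve definability. The same difficulty shapes the theory of Cartan subgroups and regular points of Baro, Berarducci and Otero \cite{BBO}, which is developed without analytic functions and without an exponential map.

Here we show that analytic coordinates can really be missing, and we determine when. \emph{All the definable groups with Lie algebra $\g$ are definably analytic if and only if $\g$ is perfect or centreless} (Corollary~\ref{main}). Every other Lie algebra of a definable group is also the Lie algebra of a definable group which is \emph{exotic}, that is, has no definable analytic chart at all.

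In \S\ref{s:pos} we prove the positive results. The centreless case is immediate from the adjoint representation, and the perfect case is obtained from analytic sections of commutator maps. Using the regular points of \cite{BBO}, we also show that a connected definable group is definably analytic as soon as its Cartan subgroups are (Proposition~\ref{cartan}).

In \S\ref{s:gen} and \S\ref{s:red} we build the structures for the counterexamples. We start from a smooth function $f$ which is generic in the sense of Baire. Generic functions on a compact interval generate o-minimal structures by work of Grigoriev \cite{Gr} and Le~Gal \cite{LG}; the version we need follows from \cite{RSW} and \cite{DS}. We then forget $f$ and keep only a group law linearised by $f$. The difficulty is to exclude every definable change of coordinates, with arbitrary quantifiers and real parameters. We do so by differentiating definable functions \emph{with respect to $f$} (Theorem~\ref{nondef}).

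Finally, in \S\ref{s:ex}, we construct the exotic groups and classify the connected Lie groups which have an exotic copy (Theorem~\ref{class}). For example, a compact connected Lie group has one if and only if it is not semisimple. This finer classification is complete for structures whose Pfaffian closure is exponentially bounded. For arbitrary structures we leave one family of groups undecided, and we reduce it to the case of the real line.

\section{Preliminary notions}

\emph{Definable sets.} All structures are o-minimal expansions of the real field; see \cite{vdD} for their basic properties. \emph{Definable} means with real parameters, and \emph{$0$-definable} without them. A property holds for \emph{almost all} points of an open set if it holds outside a definable set with empty interior.

The Pfaffian closure of a structure is an o-minimal expansion which defines the primitives of its continuous definable functions of one variable \cite{Sp}. We call a structure \emph{moderate} if its Pfaffian closure is exponentially bounded, that is, if each function $\R\to\R$ definable there is eventually bounded by an iterate of $\exp$. By \cite{LMS}, every reduct of the Pfaffian closure of a polynomially bounded structure is moderate.

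We recall that derivatives commute generically with limits.

\begin{lem}\label{limit}
Let $F(\xi,\eps)$ be definable, with a finite limit $F_0(\xi)$ as $\eps\to0^+$ for each $\xi$ in an open set. Then $d_\xi F(\xi,\eps)\to dF_0(\xi)$ for almost all $\xi$.
\end{lem}
\begin{proof}
We may assume $F_0=0$. If the conclusion fails, cell decomposition gives an open box $U$, an index $i$ and $\eta>0$ such that $F$ is $C^1$ and $|\partial F/\partial\xi_i|\geq\eta$ on $U\times(0,\eta)$. By the mean value theorem $F$ cannot tend to $0$ at every point of $U$.
\end{proof}

\emph{Definable groups.} A definable group $G$ always carries the topology of \cite{Pi} and the resulting Lie structure. These do not change when the ambient structure is expanded, and definable homomorphisms are continuous. We write $\g$ for the Lie algebra of $G$, $\z$ for the centre of $\g$, and $G^{[m]}$ for the set of products of $m$ commutators. Definable subgroups are closed, and finitely many translates of a dense definable set cover $G$ \cite{Pi}. Differentials of definable maps, the adjoint representation, the identity component $G^o$ and the connected solvable radical are definable \cite{PPS}. A \emph{copy} of a Lie group $L$ is a group, definable in some structure, which is Lie isomorphic to $L$.

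\begin{definition}
An \emph{analytic chart} of a definable group $G$ is a chart of the real analytic manifold $G$ which is definable and has nonempty domain. The group is \emph{definably analytic} if finitely many analytic charts cover it, and \emph{exotic} if it has none.
\end{definition}

\begin{rem}\label{subgroups}
Analytic charts can be translated. Near any point of a definable subgroup $H$ in the domain of an analytic chart of $G$, some of the coordinates form an analytic chart of $H$. Hence a group with an exotic definable subgroup is exotic. On the other hand, $\R_{\exp}$ and $\R_{\mathrm{an},\exp}$ have analytic cell decomposition \cite{DM}, so their definable groups are definably analytic.
\end{rem}

\begin{fact}\label{groups}
Let $G$ be a connected definable group with radical $R$.

\emph{(1) \cite{COP}} $G$ has a copy definable in $\R_{\exp}$.

\emph{(2) \cite{PS}} If $G$ is not compact, it has a one-dimensional torsion-free definable subgroup.

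\emph{(3) \cite[Prop.\,2.2]{CP}} $R$ has a largest normal torsion-free definable subgroup $N$, and $R/N$ is compact.

\emph{(4) \cite{BJO12}} $[R,R]$ is definable and equals $R^{[m]}$ for some $m$.
\end{fact}

\begin{lem}\label{comm}
Let $G$ be a connected definable group with radical $R$. Then $P:=[G,R]$ is definable and torsion-free, with Lie algebra $\mathfrak r\cap[\g,\g]$. For large $m$ we have $G=G^{[m]}$ if $\g$ is perfect, and $G=G^{[m]}Z(G)^o$ if $\g=[\g,\g]+\z$.
\end{lem}
\begin{proof}
For $g\in G$, the map $x\mapsto[g,x]$ induces a definable endomorphism of the connected abelian group $R/[R,R]$. By dimension, $P/[R,R]$ is the sum of the images of finitely many of them. So $P$ is definable and lies in some $G^{[m]}$. Its Lie algebra is $[\g,\mathfrak r]=\mathfrak r\cap[\g,\g]$. The connected group $G$ acts trivially on the torus $R/N$, so $P\sub N$.

The semisimple group $S=G/R$ has definable, hence finite, centre. Write $S=KAK$ with $K$ compact. The sets $S^{[m]}$ exhaust $S$, so one of them has interior, and therefore one of them contains $K$. The group $A$ is a product of finitely many one-parameter subgroups, each inverted by an element of the Weyl group and so consisting of commutators. Thus $G=G^{[m]}R$ for some $m$. Finally, $R=P$ if $\g$ is perfect, and $R=PZ(G)^o$ if $\g=[\g,\g]+\z$.
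\end{proof}

\section{Analytic charts}\label{s:pos}

Our aim in this section is to find analytic charts without enlarging the structure. All of them will come from $\Ad(G)$. This group is closed in $\mathrm{GL}(\g)$, so $a\mapsto(a,a^{-1})$ identifies it with a closed definable analytic submanifold of a Euclidean space. We begin with two lemmas.

\begin{lem}\label{immersion}
A definable group $G$ is definably analytic if and only if there is a definable analytic immersion $u:U\to\R^n$ on a dense open subset $U$ of $G$.
\end{lem}
\begin{proof}
Given a finite atlas $(U_i,u_i)$, let $u$ be $u_i$ on $U_i\setminus\bigcup_{j<i}\overline{U_j}$. Conversely, $U$ is covered by finitely many definable open sets on each of which some of the coordinates of $u$ form a local diffeomorphism. Such a map has uniformly finite fibres, so its domain splits into finitely many definable sets on which it is injective. Their interiors give analytic charts covering a dense set, and finitely many translates of these cover $G$.
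\end{proof}

\begin{lem}\label{section}
Let $M\sub\R^n$ be a closed definable analytic submanifold, and let $Y$ be a definable group or a definable analytic submanifold of a Euclidean space. Then every definable analytic surjection $q:M\to Y$ has a definable analytic section over a dense open subset of $Y$.
\end{lem}
\begin{proof}
Consider the pairs $(x,p)\in M\times\R^n$ such that $q$ is a submersion at $x$ and $p-x$ is orthogonal to $\ker d_xq$. They form an analytic manifold of dimension $n+\dim Y$. By Sard's theorem, choose a regular value $p$ of the projection to $\R^n$. Its fibre is a definable analytic submanifold $M_p\sub M$ of dimension $\dim Y$.

If $y$ is a regular value of $q$, then the closed set $q^{-1}(y)$ has a point nearest to $p$, and this point lies in $M_p$. So $q(M_p)$ is dense. Take a definable section of $q|_{M_p}$ over its image. On a dense open definable set it is continuous and avoids the critical points of $q|_{M_p}$. There it is locally the inverse of an analytic diffeomorphism.
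\end{proof}

\begin{prop}\label{positive}
A definable group $G$ is definably analytic in each of the following cases:

\emph{(1)} $\z=0$;

\emph{(2)} $\g=[\g,\g]$;

\emph{(3)} $\g=[\g,\g]+\z$ and $Z(G^o)^o$ is definably analytic.
\end{prop}
\begin{proof}
We may assume that $G$ is connected, and we use Lemma~\ref{immersion}. In case (1), $\Ad$ is an immersion. For the other cases, note that the product of $m$ commutators induces a definable analytic map $\kappa:\Ad(G)^{2m}\to G$. Take $m$ as in Lemma~\ref{comm}.

In case (2), $\kappa$ is onto, and the section given by Lemma~\ref{section} is an immersion. In case (3), $\Ad\circ\kappa$ has a definable analytic section $\sigma$ over a dense open set $U\sub\Ad(G)$. Then
\[
g\mapsto\bigl(\Ad(g),\ \kappa(\sigma(\Ad(g)))^{-1}g\bigr)
\]
is a definable analytic diffeomorphism of $\Ad^{-1}(U)$ onto $U\times Z(G)$, and $Z(G)$ is definably analytic.
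\end{proof}

The next statement is essentially known; see Miller and Starchenko \cite{MS}. We include a proof of the form we shall use.

\begin{lem}\label{line}
In a moderate structure, every copy of $(\R,+)$ is definably isomorphic to $(\R,+)$ or to $(\R^{>0},\cdot)$.
\end{lem}
\begin{proof}
Let $\varphi:G\to\R$ be a Lie isomorphism. Its differential is invariant, hence definable, so $\varphi$ is definable in the Pfaffian closure. The germs at $+\infty$ of the functions $u\circ\varphi^{-1}$, with $u:G\to\R$ definable, form a Hardy field of exponentially bounded germs. Take $v$ in this field with $v\to+\infty$. Since $(1/\log v)'\to0$, we have $v'/v\leq(\log v)^2$. If $v'/v$ is unbounded we replace $v$ by $v'/v$. By exponential boundedness, after finitely many steps $v'/v$ has a finite limit $a\geq0$.

If $a>0$, then $v(s+t)/v(s)\to e^{at}$ as $s\to+\infty$, so $e^{a\varphi}$ is definable. If $a=0$, then $v''/v'\to0$, since a positive limit would make $v$ grow at least exponentially and a negative one would make it bounded. Hence $(v(s+t)-v(s))/v'(s)\to t$, and $\varphi$ is definable.
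\end{proof}

We close the section by showing that any obstruction is already present in a nilpotent subgroup. A \emph{Cartan subgroup} is a maximal nilpotent subgroup all of whose normal subgroups of finite index have finite index in their normalisers.

\begin{fact}[{\cite{BJO14}, \cite[\S\S4--5]{BBO}}]
The Cartan subgroups of a connected definable group $G$ are definable and form finitely many conjugacy classes. Taking Lie algebras is a bijection from them to the Cartan subalgebras of $\g$. Let $\mathrm{Reg}(G)$ be the set of $g\in G$ such that the generalised $1$-eigenspace $\g^1(\Ad(g))$ is a Cartan subalgebra. This set is open and dense, and each $g$ in it lies in exactly one Cartan subgroup, namely the one with Lie algebra $\g^1(\Ad(g))$.
\end{fact}

\begin{prop}\label{cartan}
A connected definable group $G$ is definably analytic if and only if all its Cartan subgroups are. In that case all its definable subgroups are definably analytic.
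\end{prop}
\begin{proof}
The charts of a finite analytic atlas of $G$ restrict to immersions of any definable subgroup, which we combine as in Lemma~\ref{immersion}.

For the converse, let $H$ be a Cartan subgroup and let $O$ be the orbit of $\h$ in the Grassmannian. Being definable and homogeneous, $O$ is locally closed, so it is an analytic submanifold. By Lemma~\ref{section}, the orbit map $\Ad(G)\to O$ has a definable analytic section $\tau$ over a dense open set $O'$. The group $\Ad(G)=G/Z(G)$ acts on $G$ by conjugation, and we consider
\[
\psi:O'\times(H\cap\mathrm{Reg}(G))\to G,\qquad(o,h)\mapsto\tau(o)\cdot h.
\]
This map is definable and analytic. It is injective, since $o=\g^1(\Ad(\psi(o,h)))$. It is a local diffeomorphism, since $\h$ is its own normaliser and $\Ad(h)-1$ is invertible on $\g/\h$. Its image consists of the regular points whose Cartan subalgebra is in $O'$, while those whose Cartan subalgebra is in $O\setminus O'$ form a set of dimension less than $\dim G$.

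As $H$ runs over representatives of the conjugacy classes, these images are disjoint open sets with dense union. Composing each $\psi^{-1}$ with an immersion for $H$, we conclude by Lemma~\ref{immersion}.
\end{proof}

\section{Generic functions}\label{s:gen}

In this section and the next we fix a finite set $\cA$ of functions which are analytic near $[-2,2]$, with $\exp\in\cA$. We let $\cB$ be the expansion of $\R_{\exp}$ by their restrictions to $[-1,1]$. We shall add a generic smooth function $k$ to $\cB$, and prove that an analytic function definable from $k$ does not depend on $k$ to first order.

Let $X$ be the Fr\'echet space $C^\infty([-2,2])$. For $k\in X$, let $\cS^0_k$ be the expansion of the real field by all the derivatives of the functions in $\cA\cup\{k\}$, restricted to the intervals $[-r,r]$ with $r\in\Q\cap(0,2)$. Put $\cS_k:=(\cS^0_k,\exp)$. The language is countable and does not depend on $k$. With $\nu(x):=x/\sqrt{1+x^2}$, we define
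\[
f_k:\R\to\R,\qquad f_k(x):=e^{x^2}k(\nu(x))-k(0).
\]
Let $\Lambda_D$ be the space of real polynomials of degree at most $D$ which vanish at $0$. For $\la\in\Lambda_D$, define $\hat\la\in X$ by $\hat\la(\nu(x))=e^{-x^2}\la(x)$, and $\hat\la=0$ outside $(-1,1)$. Then
\[
f_{k+\hat\la}=f_k+\la.
\]
The purpose of the factor $e^{x^2}$ is to allow these perturbations for every $D$. Note that each derivative of $\hat\la$ is definable in $\R_{\exp}$, uniformly in $\la\in\Lambda_D$.

\begin{definition}
A function $k\in X$ is \emph{generic} if the following hold.

(G1) $\sum_{n\geq1}1/(nb_n)=\infty$, where $b_n:=\max\bigl(1,\max_{i\leq n}\|k^{(i)}\|_\infty/i!\bigr)$.

(G2) For each open interval $J\sub(-2,2)$ with rational endpoints and midpoint $a$, there are arbitrarily large $M$ with $|k^{(M)}(a)|>E^{M^2}$, where
\[
E:=M^{3M}+\max\bigl\{|k^{(i)}(y)| : i\leq2M,\ y\notin J\setminus\{a\},\ (i,y)\neq(M,a)\bigr\}.
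\]

(G3) For each $D$, each sentence true in $\cS_k$ is true in $\cS_{k+\hat\la}$ for a comeagre set of $\la$ in some neighbourhood of $0$ in $\Lambda_D$.
\end{definition}

\begin{fact}\label{qa}
\emph{(1) \cite[\S\S3--5]{RSW}} Let $\mathcal C$ be a quasianalytic system of algebras of smooth functions on compact boxes. Assume that it contains the polynomials and is closed under composition, restriction, extension to some larger box, partial derivatives, implicit functions and division by a coordinate. Then the expansion of the real field by $\mathcal C$ is model complete, o-minimal and polynomially bounded.

\emph{(2) \cite{RSW}} Suppose that $M_n/n!\geq1$ is nondecreasing and log-convex, and that $\sum M_n/M_{n+1}=\infty$. Then some such system contains all the functions $F$ which satisfy a bound $|\partial^\alpha F|\leq A^{|\alpha|+1}M_{|\alpha|}$ near their box.

\emph{(3) \cite[Thm.\,B]{DS}} If $\cS^0$ is o-minimal, polynomially bounded and defines $\exp|_{[0,1]}$, then $(\cS^0,\exp)$ is o-minimal. Its definable functions are piecewise compositions of $\exp$, $\log$ and functions definable in $\cS^0$.
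\end{fact}

\begin{lem}\label{omin}
If $k$ satisfies \emph{(G1)}, then $\cS^0_k$ is o-minimal and polynomially bounded, and its definable sets are existentially definable with parameters. The structure $\cS_k$ is o-minimal and moderate. A function on an interval which is definable in $\cS_k$ is, on some subinterval, definable in $\cS^0_k$.
\end{lem}
\begin{proof}
Fact~\ref{qa}(2) applies to $M_n=n!\,b_0\cdots b_n$, and the resulting system contains the primitives of $\cS^0_k$. Let $\mathcal C$ consist of its members having an extension in the system, to a larger box, all of whose partial derivatives are existentially definable in $\cS^0_k$. The closure properties pass to $\mathcal C$ by the usual rules of differentiation. For division, note that each derivative of $F/x_1$ is a polynomial in $1/x_1$ and the derivatives of $F$ where $x_1\neq0$, and a constant multiple of a derivative of $F$ where $x_1=0$. So the first assertion follows from Fact~\ref{qa}(1).

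The rest follows from Fact~\ref{qa}(3). Indeed, $\cS_k$ is a reduct of the Pfaffian closure of $\cS^0_k$, and $\cS^0_k$ defines $\exp$ and $\log$ on compact intervals.
\end{proof}

\begin{lem}
The generic functions form a comeagre subset of $X$.
\end{lem}
\begin{proof}
For each $C$, the condition that the series in (G1) exceeds $C$ is open, and it holds for all polynomials.

In (G2), the inequality for given $J$ and $M$ is an open condition. Let $\beta$ be a smooth function with compact support, equal to $1$ near $0$. Adding $A(x-a)^M\beta((x-a)/w)$ to $k$ does not change $E$ if $w$ is small. Taking first $A$ large and then $w$ small, we obtain the inequality by a perturbation which is arbitrarily small in the $C^{M-1}$ norm. So (G1) and (G2) define dense $G_\delta$ sets.

For (G3), let $X_1$ be the set defined by (G1). For each formula $\theta(x)$, the set of $(k,x)$ with $k\in X_1$ and $\cS_k\models\theta(x)$ is Borel. This follows by induction on $\theta$: sets definable in an o-minimal structure are $\sigma$-compact, and the projection of a Borel set with $\sigma$-compact sections is Borel \cite[18.18]{Ke}. Hence there is a meagre set $Y\supseteq X\setminus X_1$ outside which the truth set of each sentence coincides with an open subset of $X$. By the Kuratowski--Ulam theorem, comeagrely many $k\notin Y$ satisfy $k+\hat\la\notin Y$ for comeagrely many $\la\in\Lambda_D$, for all $D$. These $k$ satisfy (G3).
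\end{proof}

From now on we fix a generic $k$ and write $\cS=\cS_k$ and $f=f_k$. The exceptional sets in (G3) are definable in $\cS$. So \emph{each sentence true in $\cS$ remains true in $\cS_{k+\hat\la}$ for almost all small $\la\in\Lambda_D$}. Here and below, \emph{small} means in a neighbourhood of $0$ which may depend on $D$ and on the formulas involved.

An \emph{expression} in $x=(x_0,\dots,x_n)$ is a real polynomial in the $x_j$ and in finitely many $F^{(i)}(x_j)$ with $F\in\cA\cup\{k\}$. It is defined where the arguments of these $F$ lie in $(-2,2)$.

\begin{definition}
A \emph{presentation} of a function $h$ on an open interval $I$ consists of expressions $P_0,\dots,P_n$ and a smooth definable curve $x(t)$, $t\in I$, with $x_0(t)=t$, along which
\[
P_0=h,\qquad P_1=\dots=P_n=0,\qquad
\Delta:=\det\frac{\partial(P_1,\dots,P_n)}{\partial(x_1,\dots,x_n)}\neq0 .
\]
Write $P=(P_1,\dots,P_n)$ and $x'=(x_1,\dots,x_n)$, and let $y_{ij}$ be the indeterminate for which $k^{(i)}(x_j)$ is substituted. Along the curve, put
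\[
c_{ij}:=\frac{\partial P_0}{\partial y_{ij}}-\frac{\partial P_0}{\partial x'}\Bigl(\frac{\partial P}{\partial x'}\Bigr)^{-1}\frac{\partial P}{\partial y_{ij}} .
\]
The presentation is \emph{stationary} if all the $c_{ij}$ vanish identically.
\end{definition}

If $k$ is varied in a direction $\delta\in X$ and the equations are solved by the implicit function theorem, then the derivative of $h(t)$ in that direction is $\sum_{i,j}c_{ij}(t)\,\delta^{(i)}(x_j(t))$. So this derivative is zero for a stationary presentation.

The first part of the next proof is a desingularisation argument in the manner of Jones and Wilkie \cite{JW}.

\begin{lem}\label{present}
A function $h$ on an interval which is definable in $\cS$ has, on some subinterval, a presentation in which the functions $x_j(t)$ have nowhere vanishing derivatives and pairwise disjoint images.
\end{lem}
\begin{proof}
We use Lemma~\ref{omin}, adding variables to remove nested terms and inequalities. After shrinking the interval, the graph of $h$ is then the projection to $(x_0,x_1)$ of the zero set of one expression $Q$. Let $K$ be the countable field generated by its coefficients. Choose a zero $a$ of $Q$ such that $a_0$ is not definable over $K$.

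Let $\mathcal O$ be the ring of expressions over $K$ which are defined at $a$, and let $\mathfrak m$ be the ideal of those vanishing at $a$. Choose a maximal family in $\mathfrak m$ with independent differentials at $a$. It defines a manifold $V$ near $a$, and the differential of every element of $\mathfrak m$ vanishes on $T_aV$. By Cramer's rule, $V$ has near $a$ a frame of tangent vector fields with coefficients in $\mathcal O$. These fields preserve $\mathfrak m$, so $Q|_V$ is flat at $a$. The maximum of $|Q|$ on the points of $V$ within distance $\eps$ of $a$ is thus a flat function of $\eps$ definable in $\cS^0_k$. By polynomial boundedness, $Q$ vanishes on $V$ near $a$.

By the choice of $a_0$, the coordinate $x_0$ is not constant on $V$ near $a$. Take a nearby point of $V$ where its differential on $V$ is nonzero, and cut $V$ there by affine hyperplanes to a curve on which $x_0$ is a local coordinate. This gives a presentation with $P_0=x_1$.

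Suppose that on a subinterval some $x_j$ with $j\geq1$ is constant or equals another coordinate. Then we eliminate it by substitution. The new Jacobian matrix has rank $n-1$, so on a subinterval we may discard one equation. When this process stops, o-minimality gives a subinterval as required.
\end{proof}

\begin{prop}\label{stationary}
An analytic function $h$ on an interval which is definable in $\cS$ has a stationary presentation on some subinterval.
\end{prop}
\begin{proof}
Take the presentation of Lemma~\ref{present}, and let $\rho$ bound the orders of the derivatives occurring in its expressions. Suppose that $c_{ij}\not\equiv0$, with $i$ maximal for this $j$. Choose $t_0$ such that $c_{ij}(t_0)\neq0$ and $a:=x_j(t_0)$ is rational. Choose an interval $J$ as in (G2), with midpoint $a$, containing no other $x_l(t_0)$. Let $M>2\rho+2$ and $E$ be given by (G2).

Put $e(y):=k^{(M)}(a)(y-a)^M/M!$. Let $\tilde k$ be $k-e$ near $a$, and $k$ near the other points $x_l(t_0)$. With $\tilde k$ in place of $k$, the point $x(t_0)$ is still a solution of the equations, with the same value of $\Delta$. We get a curve $\tilde x(t)$ through it and a function $\tilde h$ near $t_0$.

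Write $s=t-t_0$. Along $\tilde x$ the original equations hold up to $O(s^{M-\rho})$, so $x-\tilde x=O(s^{M-\rho})$. Expanding to first order,
\[
h(t)-\tilde h(t)=\sum_{l\leq i}c_{lj}(t)\,e^{(l)}(x_j(t))+O\bigl(s^{2(M-\rho)-1}\bigr).
\]
Since $2(M-\rho)-1>M$, it follows that
\begin{equation}\label{jump}
h^{(M-i)}(t_0)-\tilde h^{(M-i)}(t_0)=c_{ij}(t_0)\,\dot x_j(t_0)^{M-i}\,k^{(M)}(a).
\end{equation}

We now bound the left-hand side, with constants independent of $M$. Differentiation along the solution curve is given by a vector field whose coefficients are fixed expressions divided by $\Delta$. Apply it $m\geq1$ times to $P_0$. By induction, the result is a polynomial of degree at most $Cm$ in $\Delta^{-1}$, the $x_l$, and derivatives of order at most $\rho+m+1$ of the functions of $\cA\cup\{\tilde k\}$ at the $x_l$. The absolute values of its coefficients have sum at most $(Cm)^m$. For $m\leq M$ and $M$ large, all these arguments are bounded by $E$ at $x(t_0)$. For $\tilde k$ this is the definition of $E$, and for $\cA$ it follows from Cauchy's estimates. Hence $|\tilde h^{(M-i)}(t_0)|\leq E^{O(M)}$.

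The same bound holds for $h$, because $h$ is analytic. So \eqref{jump} gives $|k^{(M)}(a)|\leq E^{O(M)}$, which contradicts (G2) for large $M$.
\end{proof}

\section{Two reducts}\label{s:red}

We now forget $f$ and keep only a function $c:\R^2\to\R$ describing a group law. We treat two cases in parallel. In each of them we also fix a set $\Omega\sub\R$ and functions $\Phi_\la$ on it.

(I) Put $c(x,y):=f(x)+f(y)-f(x+y)$, $\Omega:=\R$ and $\Phi_\la(x):=x$.

(II) By (G3) we have $f'(0)\neq0$. Choose rationals $0<r<r'$ such that $f'$ has no zero in $\Omega:=[-r',r']$ and $f([-r,r])+f([-r,r])\sub f((-r',r'))$. For $x,y\in[-r,r]$, define $x*y\in\Omega$ by
\[
f(x*y)=f(x)+f(y).
\]
Put $c(x,y):=\bar x*\bar y$, where $\bar x$ is the point of $[-r,r]$ nearest to $x$, and $\Phi_\la:=f+\la$.

In both cases $c$ is continuous, and $\cM:=(\cB,c)$ is a reduct of $\cS$. So $\cM$ is o-minimal and moderate. For small $\la\in\Lambda_D$, let $c_\la$ be obtained in the same way from $f+\la$. Write $\ev_u\in\Lambda_D^*$ for evaluation at $u$. The differential $d_\la c_\la(x,y)$ with respect to $\la$ is a multiple of a linear form
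\begin{equation}\label{rel}
\ev_u+\ev_v-\ev_w,\qquad u,v,w\in\Omega,\quad\Phi_\la(u)+\Phi_\la(v)=\Phi_\la(w).
\end{equation}
Let $\Sigma_N(\la)\sub\Lambda_D^*$ be the closure of the set of linear combinations of $N$ such forms. It is stable under scalars, and $\Sigma_N(\la)+\Sigma_{N'}(\la)\sub\Sigma_{N+N'}(\la)$.

We shall show that the differential of every function $0$-definable in $\cM$ lies in some $\Sigma_N(\la)$, with $N$ independent of $D$. First we see why this is a real restriction.

\begin{lem}\label{interp}
Let $D\geq2(3N+m+1)^2$. Let $t_1,\dots,t_m\in\Omega$ be such that the numbers $\Phi_\la(t_s)$ are linearly independent over $\Q$. If $\sum_sb_s\ev_{t_s}\in\Sigma_N(\la)$, then all the $b_s$ are zero.
\end{lem}
\begin{proof}
In a nonprincipal ultrapower ${}^*\R$, there is a linear combination $\ell$ of $N$ forms \eqref{rel} which is infinitely close to $\sum b_s\ev_{t_s}$. Let $T\sub{}^*\R$ consist of $0$, the $t_s$ and the points occurring in $\ell$. Choose a $\Q$-linear map $\sigma:{}^*\R\to\R$ which vanishes on the infinitesimals and satisfies $\sigma(\Phi_\la(t_s))=b_s$. Then $\sigma\circ\Phi_\la$ takes equal values at infinitely close points of $T$.

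We claim that $\sigma\circ\Phi_\la$ agrees on $T$ with a polynomial $\delta$ of degree at most $2|T|^2$ whose coefficients are finite. For $e\in T$, put
\[
Q_e(x):=\prod_{y\in T,\ y\not\approx e}\omega(x)\Bigl(1+\frac{x-e}{e-y}\Bigr),
\]
where $\omega(x)=1$ if $e$ is finite and $\omega(x)=x/e$ otherwise. Each factor has finite coefficients. Moreover, $Q_e(y)=0$ for $y\in T$ with $y\not\approx e$, and $Q_e(y)\approx1$ for $y\approx e$. Therefore
\[
1-\prod_{y\in T,\ y\approx e}\bigl(1-Q_e(x)/Q_e(y)\bigr)
\]
has finite coefficients, equals $1$ at the points of $T$ infinitely close to $e$, and vanishes at the others. A real linear combination of these polynomials proves the claim.

We have $\delta(0)=0$, so $\delta\in{}^*\Lambda_D$. As $\sigma$ is additive, $0=\ell(\delta)\approx\sum b_s\delta(t_s)=\sum b_s^2$.
\end{proof}

Let $F:\R^n\to\R$ be $0$-definable in $\cM$. By (G3), for almost all small $\la\in\Lambda_D$ the same formula defines a function $F_\la$ in $(\cB,c_\la)$. Likewise, any first-order property of finitely many such functions, such as continuity or an identity between them, passes to the $F_\la$ for almost all small $\la$. In particular, the following notion does not depend on the formula.

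\begin{definition}
We say that $F$ is \emph{good} if there is $N$ such that, for every $D$, we have $d_\la F_\la(x)\in\Sigma_N(\la)$ for almost all $(x,\la)\in\R^n\times\Lambda_D$ with $\la$ small.
\end{definition}

The function $c$ and the functions $0$-definable in $\cB$ are good. Goodness is clearly preserved by sums, products, maxima and minima, and by adding or permuting variables.

\begin{lem}\label{inf}
Let $F(x,y)$ be good, where $y$ is a single variable.

\emph{(1)} If $\lim_{y\to0^+}F(x,y)$ is finite for all $x$, then it is good.

\emph{(2)} If $F(x,\cdot)$ is continuous and bounded below for all $x$, then $V(x):=\inf_yF(x,y)$ is good.
\end{lem}
\begin{proof}
Let $N$ be as in the definition for $F$. For almost all $(x,\la)$ we have $d_\la F_\la(x,y)\in\Sigma_N(\la)$ for all but finitely many $y$. Since $\Sigma_N(\la)$ is closed, (1) follows from Lemma~\ref{limit}.

For (2), the same argument applies on any open set where $V_\la(x)$ is a limit of $F_\la(x,y)$ at $y=\pm\infty$. So we may work on an open cell where the infimum is attained at a definable $C^1$ function $y(x,\la)$. Put $y_\pm:=y(x,\la)\pm\eps$. For almost all $(x,\la)$ and all sufficiently small $\eps>0$, the chain rule gives
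\[
d_\la\bigl[F_\la(x,y_\pm)\bigr]=\alpha_\pm\,d_\la y+\ell_\pm,\qquad
\alpha_\pm=\frac{\partial F_\la}{\partial y}(x,y_\pm),\quad\ell_\pm\in\Sigma_N(\la).
\]
By continuity in $y$ and Lemma~\ref{limit}, the left-hand side tends to $d_\la V_\la(x)$ for both signs. By monotonicity on each side of the minimum, $\alpha_-\leq0\leq\alpha_+$. So for each $\eps$ some convex combination of the two equations has no term in $d_\la y$. Letting $\eps\to0$ we get $d_\la V_\la(x)\in\Sigma_{2N}(\la)$.
\end{proof}

The next argument, which obtains complements from closures and projections, is inspired by Wilkie's theorem of the complement \cite{Wi}. It is much easier here, because o-minimality is already known.

\begin{prop}\label{allgood}
Every function $\R^n\to\R$ which is $0$-definable in $\cM$ is good.
\end{prop}
\begin{proof}
Let $\cZ$ be the family of zero sets of continuous good functions. It contains the graph of $c$ and the closed sets $0$-definable in $\cB$. It is closed under finite unions and intersections, products with $\R$ and permutations of coordinates. Let $A,B\in\cZ$ be the zero sets of continuous good functions $F_A,F_B\geq0$. Let $\pi$ be a coordinate projection and $Y:=\pi(A\setminus B)$.

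\emph{Claim 1: $\min(1,\operatorname{dist}(x,Y))$ is good; in particular $\overline Y\in\cZ$.} With $u^+:=\max(u,0)$, this function equals
\[
\lim_{\eps\to0^+}\lim_{\eta\to0^+}\inf_y\ \min\Bigl(1,\ |x-\pi y|+\frac{F_A(y)+(\eps-F_B(y))^++(|y|-1/\eps)^+}{\eta}\Bigr).
\]
The function under the infimum is continuous in $y$ and equals $1$ outside a compact set. So the infimum may be taken one coordinate at a time, and Lemma~\ref{inf} applies at each step.

\emph{Claim 2: $Y$ is a Boolean combination of sets in $\cZ$.} We use induction on $\dim Y$, assuming $Y\neq\emptyset$. The compact sets
\[
Y_\eps:=\pi\{y\in A: F_B(y)\geq\eps,\ \eps|y|\leq1\}
\]
increase to $Y$ as $\eps$ decreases to $0$. Put $W:=\{(x,\eps):\eps>0,\ x\in Y_\eps\}$. By Claim~1, $\overline W\in\cZ$, and $\overline W$ coincides with $W$ where $\eps>0$. By Claim~1 again, the set
\[
Y':=\bigl\{x:(x,0)\text{ is in the closure of }(\overline Y\times\R^{>0})\setminus\overline W\bigr\}
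\]
belongs to $\cZ$. A point of $\overline Y$ lies outside $Y'$ exactly when some $Y_\eps$ is a neighbourhood of it in $\overline Y$. Since $Y$ contains a dense open subset of $\overline Y$, Baire's theorem shows that $Y'$ is nowhere dense in $\overline Y$. Hence $\dim Y'<\dim Y$. Now
\[
Y=(\overline Y\setminus Y')\cup\pi\bigl((A\cap\pi^{-1}Y')\setminus B\bigr),
\]
and the induction hypothesis applies to the last set. This proves the claim.

Thus the finite unions of differences of sets in $\cZ$ are closed under Boolean operations and projections, so they include all the sets $0$-definable in $\cM$.

Finally, let $F$ be $0$-definable. Replacing $F$ by $\nu\circ F$, which only rescales its differential, we may assume $|F|\leq1$. Let $d(x,y)$ be the minimum of $1$ and the distance to the graph of $F$. It is good by Claim~1. By Lemma~\ref{inf}, so is
\[
\lim_{\eta\to0^+}\inf_y\bigl(\max(y,-1)+d(x,y)/\eta\bigr).
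\]
This function equals $F$ wherever $F$ is continuous, hence almost everywhere.
\end{proof}

\begin{thm}\label{nondef}
Let $g$ be a function on an open interval $I$ which is definable in $\cM$, with parameters.

In case \emph{(I)}, the function $g+f$ is not analytic.

In case \emph{(II)}, if $I\sub(-r,r)$, then $g$ is not of the form $h\circ f$ with $h$ analytic and nonconstant.
\end{thm}
\begin{proof}
Suppose that $g+f=h$, respectively $g=h\circ f$, with $h$ analytic. Then $h$ is definable in $\cS$. After shrinking $I$, it has a stationary presentation by Proposition~\ref{stationary}, and in case (II) its derivative has no zero. Let $q$ be the tuple of real coefficients of this presentation.

Write $g(t)=F(t,p)$, where $F$ is $0$-definable in $\cM$ and the tuple $p$ is independent for the definable closure of $\cM$. The language is countable, so $(t,p)$ is independent for some $t\in I$, and then $F$ is $C^1$ near $(t,p)$. Shrinking again, we find open intervals $I,I'$ and open boxes $U,W$, all with rational endpoints, such that:

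(a) $F$ is $C^1$ on $I\times U$, and $p\in U$;

(b) for each $x_0\in I'$, the equations with coefficients $q$ have exactly one solution in $W$, and these solutions form a stationary presentation of a function $h$ on $I'$;

(c) in case (I), $I=I'$ and $F(t,p)+f(t)=h(t)$ on $I$; in case (II), $f(I)\sub I'$, $h'$ has no zero, and $F(t,p)=h(f(t))$ on $I$.

The existence of $p$ and $q$ satisfying (a)--(c) is a sentence true in $\cS$. Let $N$ witness that $F$ is good, let $m-1$ be the length of $(p,q)$, and take $D\geq2(3mN+m+1)^2$. By (G3) and definable choice, on a nonempty open set of small $\la\in\Lambda_D$ there are definable $C^1$ functions $p(\la)$ and $q(\la)$ satisfying (a)--(c) in $\cS_{k+\hat\la}$. Let $V(\la)\sub\Lambda_D^*$ be spanned by the differentials of their coordinates, so that $\dim V(\la)<m$.

We claim that for almost all $(t,\la)$,
\begin{equation}\label{along}
d_\la\bigl[F_\la(t,p(\la))\bigr]-\frac{\partial F_\la}{\partial p}(t,p(\la))\,dp(\la)\in\Sigma_N(\la).
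\end{equation}
Indeed, by goodness and the chain rule this holds with $p(\la)+\eps v$ in place of $p(\la)$, for almost all $(t,\la,\eps,v)$. Fix a vector $v$ for which it holds for almost all $(t,\la,\eps)$, and let $\eps\to0^+$. The first term converges by Lemma~\ref{limit} and the second by (a). This proves \eqref{along}.

Now we differentiate the identity in (c) with respect to $\la$. By stationarity, the differential of the presented function at a fixed argument comes only from $q(\la)$, so it lies in $V(\la)$. The differential of $f(t)+\la(t)$ is $\ev_t$, and it enters the identity with a nonzero coefficient. Together with \eqref{along}, this gives
\[
\ev_t\in\Sigma_N(\la)+V(\la)\qquad\text{for almost all }(t,\la).
\]
Fix $\la$ for which this holds for all but finitely many $t\in I$. Since $\Phi_\la$ is injective on $I$, we can choose $t_1,\dots,t_m$ among these $t$ with the $\Phi_\la(t_s)$ linearly independent over $\Q$. As $\dim V(\la)<m$, some nontrivial linear combination of the $\ev_{t_s}$ lies in $\Sigma_{mN}(\la)$. This contradicts Lemma~\ref{interp}.
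\end{proof}

\section{Exotic groups}\label{s:ex}

The two cases of \S\ref{s:red} give the two basic examples. We then insert them into other groups, choosing the set $\cA$ according to the group.

\begin{prop}\label{basic}
In case \emph{(I)} the structure $\cM$ defines an exotic copy of $\R^2$, and in case \emph{(II)} an exotic copy $T$ of the circle. Both have a finite definable $C^\infty$ atlas.
\end{prop}
\begin{proof}
In case (I), consider the smooth law
\[
(x,s)\cdot(y,t):=(x+y,\ s+t+c(x,y))
\]
on $\R^2$. The map $(x,s)\mapsto(x,s+f(x))$ is a Lie isomorphism onto $(\R^2,+)$. An analytic chart would have a coordinate of the form $H(x,s+f(x))$, with $H$ analytic and $\partial_2H\neq0$ at some point. Its level set through that point is locally the graph $s=g(x)$ of a function definable in $\cM$, and $g+f$ is analytic by the implicit function theorem. This contradicts Theorem~\ref{nondef}.

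In case (II), choose $b\in(0,r)$ and let $T:=[0,b)$. Define $x\oplus y$ to be $x*y$ if $x*y<b$, and otherwise the unique $w\in T$ with $w*b=x*y$. Then $f$ induces a Lie isomorphism $T\to\R/f(b)\Z$. The interval $(0,b)$ and one translate of it form a smooth atlas. An analytic chart would, on some interval, be of the form $h\circ f$ with $h$ analytic and nonconstant. This again contradicts Theorem~\ref{nondef}.
\end{proof}

The use of cocycles with finite image in the next two lemmas follows \cite{HPP} and \cite{CP}. We shall need the following observation.

\begin{rem}\label{tori}
Let $G$ be definable in $\R_{\exp}$, and let $\gamma:\R\to G$ be a one-parameter subgroup. For large $n$, the coordinates of $t\mapsto\gamma(t/n)$ in an analytic chart at the identity are analytic near $[-2,2]$. If we include them in $\cA$, then $\gamma|_{[0,1]}$ is definable in $\cB$. Hence, for any compact torus in $G$, there is a choice of $\cA$ for which $\cB$ defines this torus and its angular coordinates, taken in $[0,1)$.
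\end{rem}

\begin{lem}\label{circlecase}
Let $G$ be a connected group definable in $\R_{\exp}$ whose centre contains a circle $C$. Then $G$ has an exotic copy in a moderate structure.
\end{lem}
\begin{proof}
Choose $\cA$ such that $C$, and hence $\bar G:=G/C$, is definable in $\cB$. The circle lies in the radical $R$ but not in the torsion-free group $[G,R]$. By Lemma~\ref{comm}, its Lie algebra meets $[\g,\g]$ trivially, so it has a complement in $\g$ which is an ideal. Therefore the universal covering map $\tilde G\to\bar G$ lifts to a Lie homomorphism $\iota:\tilde G\to G$.

Partition $\bar G$ into finitely many definable sets $X_i$ homeomorphic to cells. Choose a section $s:\bar G\to\tilde G$, continuous on each $X_i$, with $s(1)=1$. The cocycle
\[
\beta(x,y):=\iota\bigl(s(x)s(y)s(xy)^{-1}\bigr)\in C
\]
is locally constant on each of the definable sets $\{x\in X_i,\ y\in X_j,\ xy\in X_l\}$. So it takes finitely many values, and its fibres are definable in $\cB$.

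Fix a Lie isomorphism $\theta:C\to T$, and give $T\times\bar G$ the law
\[
(u,x)\cdot(v,y):=\bigl(u\oplus v\oplus\theta(\beta(x,y)),\ xy\bigr).
\]
It is definable in the structure $\cM$ of case (II). The map $(u,x)\mapsto\theta^{-1}(u)\,\iota(s(x))$ is an isomorphism onto $G$. It is continuous on a nonempty open set, so it is a Lie isomorphism. The new group contains $T$ as a definable subgroup, and it is exotic by Remark~\ref{subgroups}.
\end{proof}

\begin{lem}\label{vectorcase}
Let $G$ be a connected group definable in $\R_{\exp}$. Suppose that it has a one-dimensional torsion-free central definable subgroup $Z_1$ with $\z_1+[\g,\g]\neq\g$. Then $G$ has an exotic copy in a moderate structure.
\end{lem}
\begin{proof}
By Lemma~\ref{line} there is a definable isomorphism $z:\R\to Z_1$.

\emph{Claim: for a suitable $\cA$ there is a function $\chi:G\to\R$ definable in $\cB$, with infinite image and constant on the cosets of $Z_1$, such that $\chi(gh)-\chi(g)-\chi(h)$ takes only finitely many values.}

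Let $R$ be the radical and $P=[G,R]$. By hypothesis $Z_1P\neq R$. Let $R_1$ be maximal among the proper connected subgroups of $R$ which contain $Z_1P$ and are definable in $\R_{\exp}$. It is normal in $G$, and the radical $A=R/R_1$ of $G_1:=G/R_1$ is central. By maximality, Fact~\ref{groups}(2) and Lemma~\ref{line}, $A$ is either definably isomorphic to $(\R,+)$ or a compact torus. Let $\chi_0:A\to\R$ be a definable isomorphism in the first case. In the second, let it be an angular coordinate, with $\cA$ as in Remark~\ref{tori}.

By Lemma~\ref{comm}, we can definably write each $g\in G_1$ as $s(g)a(g)$ with $s(g)\in G_1^{[m]}$ and $a(g)\in A$, taking $a(g)=g$ for $g\in A$. Then $a(g)a(h)a(gh)^{-1}$ lies in $G_1^{[3m]}\cap A$. This definable set is contained in the centre of the connected semisimple Lie group $[G_1,G_1]$, so it is countable, and hence finite. The composite of $G\to G_1$ with $\chi_0\circ a$ proves the claim.

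We now define a new law on the set $G$ by
\[
g\circ h:=gh\,z\bigl(f(\chi(g))+f(\chi(h))-f(\chi(gh))\bigr).
\]
It is definable in the structure $\cM$ of case (I), because
\[
f(x)+f(y)-f(x+y+e)=c(x,y)+c(x+y,e)-f(e)
\]
and only finitely many values of $e$ occur. The bijection $\Psi(g):=g\,z(f(\chi(g)))$ satisfies $\Psi(g\circ h)=\Psi(g)\Psi(h)$. It is definable in $\cS$, so it is a Lie isomorphism from $(G,\circ)$ onto $G$.

By definable choice there is a curve $\gamma$, definable in $\cB$ on an interval, with $\chi(\gamma(x))=x$. As $\cB$ is a reduct of $\R_{\mathrm{an},\exp}$, we may assume that $\gamma$ is analytic as a map into the original group $G$. Suppose that $(G,\circ)$ has an analytic chart $u$. After a translation, its domain contains some $\gamma(x_0)$. Then
\[
H(x,s):=u\bigl(\Psi^{-1}(\gamma(x)z(s))\bigr)
\]
is analytic near $(x_0,f(x_0))$, with $\partial_2H\neq0$. Moreover, $H(x,s+f(x))=u(\gamma(x)z(s))$ is definable in $\cM$. As in Proposition~\ref{basic}, a level curve of one of its coordinates contradicts Theorem~\ref{nondef}.
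\end{proof}

\begin{thm}\label{class}
Let $L$ be a connected Lie group which has a definable copy. Let $\g$ be its Lie algebra and $\z$ the centre of $\g$.

\emph{(1)} If $\g$ is perfect or $\z=0$, then every copy of $L$ is definably analytic.

\emph{(2)} If $\g=\z\oplus[\g,\g]$ and $Z(L)^o\cong\R$, then a copy $G$ of $L$ is definably analytic if and only if $Z(G)^o$ is. This always holds in a moderate structure.

\emph{(3)} In all other cases, $L$ has an exotic copy in a moderate structure.
\end{thm}
\begin{proof}
Parts (1) and (2) follow from Propositions~\ref{positive} and~\ref{cartan} and Lemma~\ref{line}.

For (3), take a copy $G$ definable in $\R_{\exp}$, with radical $R$. We have $\z\neq0$ and $[\g,\g]\neq\g$. By Lemma~\ref{circlecase} we may assume that $Z:=Z(G)^o$ contains no circle, so that it is torsion-free.

If $\z\cap[\g,\g]\neq0$, then $Z\cap[G,R]$ is infinite by Lemma~\ref{comm}. By Fact~\ref{groups}(2) it contains a one-dimensional torsion-free definable subgroup $Z_1$. If $\z\cap[\g,\g]=0$, then $[\g,\g]$ has codimension at least $2$, since otherwise we would be in case (2). We then take any one-dimensional definable subgroup $Z_1$ of $Z$. In both situations $\z_1+[\g,\g]\neq\g$, and Lemma~\ref{vectorcase} applies.
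\end{proof}

\begin{cor}\label{main}
Let $\g$ be the Lie algebra of a definable group. The following conditions are equivalent.

\emph{(1)} In every o-minimal expansion of the real field, every definable group with Lie algebra $\g$ is definably analytic.

\emph{(2)} No definable group with Lie algebra $\g$ is exotic.

\emph{(3)} $\g$ is perfect or centreless.
\end{cor}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{positive}. Suppose that (3) fails, and let $G$ be a connected group definable in $\R_{\exp}$ with Lie algebra $\g$. If $G$ falls under Theorem~\ref{class}(3), it has an exotic copy. If it falls under Theorem~\ref{class}(2), then $T\times\Ad(G)$ has Lie algebra $\g$ and is exotic.
\end{proof}

\begin{cor}
A compact connected Lie group has an exotic copy if and only if it is not semisimple. A nontrivial connected nilpotent Lie group which has a definable copy, and is not isomorphic to $\R$, has an exotic copy.
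\end{cor}
\begin{proof}
Compact Lie groups are algebraic, and a connected one which is not semisimple has a central circle and is not perfect. A nonzero nilpotent Lie algebra is neither perfect nor centreless, and it is one-dimensional if its derived algebra has codimension one. Now apply Theorem~\ref{class}.
\end{proof}

\begin{rem}
Two questions are not settled by our arguments. The first is whether every copy of $(\R,+)$ is definably analytic in a structure which is not moderate; a transexponential o-minimal structure has recently been announced in \cite{Tr}. By Theorem~\ref{class}(2), this is the only point missing from the classification of Lie groups, and it does not affect Corollary~\ref{main}. The second is whether every definable group has a finite definable $C^\infty$ atlas, as the groups of Proposition~\ref{basic} do.
\end{rem}

\end{document}
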